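\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Star}{Star}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\title[Log-concavity and the boolean complex]{Log-concavity for Pairs of Matroid Quotients and the Homology of the Boolean Complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a matroid intersection form of the Heron--Rota--Welsh conjecture. Given a matroid and any two of its quotients, the Whitney numbers of the first kind remain log-concave when one counts only the flats that span both quotients.

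We apply this to the derangements with which Ragnarsson and Tenner index the homology of the boolean complex of a graph. Answering their question, we show that the number of cycles of a derangement is its degree in the Poincar\'e--Birkhoff--Witt filtration of the homology, so that its distribution does not depend on the ordering of the vertices. We prove that this distribution is log-concave for every bipartite graph. For colored boolean complexes we prove log-concavity for every graph, by an elementary argument that applies to weighted Whitney numbers of any matroid.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{RT1}, Ragnarsson and Tenner introduced the boolean complex $\Delta(G)$ of a Coxeter system with unlabeled Coxeter graph $G$, and showed that it is homotopy equivalent to a wedge of top-dimensional spheres. In \cite{RT2} they indexed these spheres by a set $\D(G)$ of derangements, built from a linear ordering of the vertices. They observed in examples that the number $d_k(G)$ of these derangements with exactly $k$ cycles does not depend on the ordering, and they asked what the number of cycles means for $\Delta(G)$.

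We answer this question in Theorem~\ref{thm:pbw}. The homology has a canonical filtration, and the $d_k(G)$ are the dimensions of its graded pieces. For complete graphs, the corresponding decomposition is due to Hanlon and Hersh \cite{HH}. In general we find that
\begin{equation}\label{eq:intro}
d_k(G)=\sum_{\pi}|\mu(\hat 0,\pi)|,
\end{equation}
where $\mu$ is the M\"obius function of the bond lattice of $G$, and $\pi$ runs over the partitions of $G$ into $k$ connected blocks, none of them a singleton. If singletons are allowed, this sum is a coefficient of the chromatic polynomial, up to sign. Huh \cite{Huh} proved that those coefficients are log-concave, and Adiprasito, Huh and Katz \cite{AHK} extended this to all matroids, settling the conjecture of Heron, Rota and Welsh. Forbidding singletons changes the nature of the problem. For example, the partitions in \eqref{eq:intro} with $k=|G|/2$ are the perfect matchings of $G$, and these are usually not the bases of a matroid.

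The central result of this paper, Theorem~\ref{thm:main}, says that log-concavity survives two arbitrary matroidal constraints. If $N_1$ and $N_2$ are quotients of a loopless matroid $M$, then
\[
w_k(M;N_1,N_2)=\sum_{\substack{F\text{ a flat of $M$ of rank }k\\ F\text{ spans both }N_1\text{ and }N_2}}|\mu(\emptyset,F)|
\]
is log-concave in $k$. When both quotients have rank zero, this is the theorem of \cite{AHK}. When $M$ is free, it is the log-concavity of the numbers of common independent sets of two matroids. That case belongs to the theory of Lorentzian polynomials \cite{ALOV,BH}, and it includes Mason's inequality and the bipartite case of the Heilmann--Lieb inequality \cite{HL}. It follows from Theorem~\ref{thm:main} that $d_k(G)$ is log-concave for every bipartite graph, and for a wider class of graphs whose sequences include those of all chromatic polynomials.

Our approach is to write $w_k$ as the intersection number of two Bergman fans, and to move from $k$ to $k+1$ by Higgs lifts. We rely on the Hodge theory of Ardila, Denham and Huh \cite{ADH}, and on the count of tropical critical points by Ardila-Mantilla, Eur and Penaguiao \cite{AEP}. The closest earlier results that we know are those of Eur and Huh \cite{EH}, who count independent sets spanning one quotient, and of Berget, Eur, Spink and Tseng \cite{BEST}, who intersect classes coming from several matroids.

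For arbitrary graphs we prove log-concavity once the letters of the boolean complex are given two or more colors. This is deduced from Theorem~\ref{thm:weights}, a weighted form of the Heron--Rota--Welsh conjecture whose proof is short and uses no Hodge theory. We have not been able to prove that $d_k(G)$ itself is log-concave for every graph, and we leave that as a conjecture.

\section{Background}

\subsection{Boolean complexes and the derangement basis}
Let $G$ be a finite simple graph with vertex set $V$, and let $n=|V|$. The cells of $\Delta(G)$ are the words in $V$ without repeated letters, up to commuting letters that are not adjacent in $G$. Faces are obtained by deleting letters. The top cells correspond to the acyclic orientations of $G$. We take coefficients in $\F_2$ and write $H(G)=\tilde H_{n-1}(\Delta(G))$. This is the space of top chains killed by each of the maps $\partial_v$ that delete a letter $v$.

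Fix a linear order on $V$, and let $w$ be a permutation of $V$. For $t\in V$, let $\lambda_w(t)$ be the first of $w^{-1}(t),w^{-2}(t),\ldots$ that is at most $t$. Let $\rho_w(t)=\{t,w(t),\ldots,w^{j-1}(t)\}$, where $j\ge1$ is least with $w^j(t)\le t$. Then $\D(G)$ consists of those $w$ for which $\lambda_w(t)$ has a neighbor in $\rho_w(t)$ for every $t$. Such a $w$ has no fixed points. Write $\D^k(G)$ for the set of elements with $k$ cycles, and $d_k(G)=|\D^k(G)|$.

\begin{thm}[\cite{RT2}]\label{thm:rt}
\
\begin{enumerate}[(a)]
\item There is a basis $\{\phi(w):w\in\D(G)\}$ of $H(G)$, in which $\phi(w)$ is a concatenation of iterated commutators of letters, one for each cycle of $w$.
\item We have $d_1(K_2)=1$, and $d_1(G)=0$ if the largest vertex is isolated. If that vertex is not isolated and $n\ge3$, then $d_1(G)=d_1(G-e)+d_1(G/e)$ for a suitable edge $e$ and suitable orderings. Here $G/e$ is the simple contraction.
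\end{enumerate}
\end{thm}

\subsection{Matroids and quotients}
We follow \cite{Oxley}. A matroid $K$ has rank function $r_K$, rank $\rk K$ and dual $K^*$. For a flat $F$ of a loopless matroid $M$, put
\begin{equation}\label{eq:whitney}
m(F)=|\mu(\emptyset,F)|=(-1)^{r_M(F)}\sum_{X:\,\cl X=F}(-1)^{|X|}.
\end{equation}
This number is positive.

The flats of the matroid of $G$ are the partitions $\pi$ of $V$ into connected blocks, which we call \emph{bond partitions}. A partition with $k$ blocks has rank $n-k$, and $m(\pi)=\prod_{B\in\pi}m(G[B])$. Here, for a graph $\Gamma$, the number $m(\Gamma)$ is the absolute value of the linear coefficient of its chromatic polynomial. It vanishes if $\Gamma$ is disconnected, and $m(\Gamma)=m(\Gamma-e)+m(\Gamma/e)$. The sum $\sum_\pi m(\pi)$ counts the acyclic orientations of $G$ \cite{Stanley}.

A matroid $N$ is a \emph{quotient} of a matroid $K$ on the same set if every flat of $N$ is a flat of $K$. Equivalently,
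\begin{equation}\label{eq:quotient}
r_N(Y)-r_N(X)\le r_K(Y)-r_K(X)\qquad\text{whenever }X\subseteq Y.
\end{equation}
In that case $K^*$ is a quotient of $N^*$. For $\rk N\le j\le\rk K$, the \emph{Higgs lift} $L_j(K,N)$ is the matroid of rank $j$ with rank function
\[
X\longmapsto\min\{r_K(X),\ r_N(X)+j-\rk N\}.
\]
If the ground set has $s$ elements, the formula for the dual rank function gives
\begin{equation}\label{eq:higgsdual}
L_j(K,N)^*=L_{s-j}(N^*,K^*).
\end{equation}

The \emph{free extension} $K+0$ by a new element $0$ has $r(X\cup0)=\min\{r_K(X)+1,\rk K\}$. It has no coloops. The \emph{beta invariant} is $\beta(K)=(-1)^{\rk K}\sum_X(-1)^{|X|}r_K(X)$, and $\beta(K)=\beta(K^*)$ if $K$ has at least two elements.

\subsection{Bergman fans}
The \emph{Bergman fan} $\Sigma_K$ of a loopless matroid $K$ on $S$ is the set of $x\in\R^S$ for which every set $\{i:x_i\ge c\}$ is a flat. It is a tropical fan of dimension $\rk K$, with all weights equal to $1$. If $0\in S$, we write $\Sigma^0_K\subseteq\R^{S\setminus0}$ for the slice $x_0=0$.

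For tropical fans $X,Y\subseteq\R^E$ of complementary dimensions, let $X*Y$ be the degree of the stable intersection of $X$ with $-Y$. This number is symmetric in $X$ and $Y$, is multiplicative under products, and vanishes unless $X+Y$ has dimension $|E|$. We use the projection formula for divisors of piecewise linear functions \cite{AR}, and the following standard facts.

\begin{enumerate}[(B1)]
\item \cite{AR,MS} For any $v\in\R^E$,
\[
X*Y=\sum_{\substack{x\in X,\ y\in Y\\ x+y=v}}\Star_xX*\Star_yY
=\deg\Big(\prod_{e\in E}\max\{0,x_e+y_e\}\cdot(X\times Y)\Big).
\]
Only finitely many terms of the sum are nonzero.
\item \cite{AK} Let $\emptyset=F_0\subsetneq\cdots\subsetneq F_\ell=S$ be the sets $\{i:x_i\ge c\}$ for a point $x\in\Sigma_K$. Then $\Star_x\Sigma_K=\prod_i\Sigma_{(K|F_i)/F_{i-1}}$. In particular, the star is invariant under translation along the indicator vector of each level set of $x$.
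\item \cite{BES,FR} Suppose $Y\subseteq S\setminus0$ and $r_K(Y)\ge2$. The divisor of $\max_{i\in Y}(-x_i)$ on $\Sigma^0_K$ is $\Sigma^0_{K'}$, where $K'$ is the principal truncation, with rank function $\min\{r_K(X),r_K(X\cup Y)-1\}$.
\item \cite{FR} If $S'$ contains $0$ and spans $K$, the coordinate projection pushes $\Sigma_K^0$ forward to $\Sigma^0_{K|S'}$.
\end{enumerate}

We also need two deeper results.

\begin{thm}[{\cite[Theorem 1.2]{AEP}}]\label{thm:aep}
If $K$ is loopless and $0$ is not a coloop of $K$, and $(K/0)^*$ is loopless, then $\Sigma^0_K*\Sigma_{(K/0)^*}=\beta(K)$.
\end{thm}

\begin{thm}[{\cite[Section 1.4]{ADH}}]\label{thm:adh}
Let $X=\Sigma^0_K\times\Sigma^0_{K'}$ have dimension $d\ge2$, and let $\ell_1,\ldots,\ell_d$ be convex piecewise linear functions with integer slopes on the ambient space. Then, on $X$,
\[
\deg(\ell_1\ell_2\ell_3\cdots\ell_d)^2\ge\deg(\ell_1^2\ell_3\cdots\ell_d)\,\deg(\ell_2^2\ell_3\cdots\ell_d).
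\]
\end{thm}

In the language of \cite{ADH}, a product of Bergman fans is Lefschetz, and so is every simplicial fan with the same support that carries a strictly convex function. Theorem~\ref{thm:adh} is the Alexandrov--Fenchel inequality for such a fan, chosen fine enough that each $\ell_i$ is linear on its cones.

\section{From derangements to flats}

In this section we prove \eqref{eq:intro} and explain the role of the number of cycles in homology. Let $s(\pi)$ denote the number of singleton blocks of a partition $\pi$.

\begin{prop}\label{prop:count}
The number of $w\in\D(G)$ whose cycles are the blocks of a given partition $\pi$ is $m(\pi)$ if $\pi$ is a bond partition with $s(\pi)=0$, and is zero otherwise. In particular, \eqref{eq:intro} holds, and $d_k(G)$ does not depend on the ordering of $V$.
\end{prop}

\begin{proof}
Both $\lambda_w(t)$ and $\rho_w(t)$ depend only on the cycle containing $t$. So the number in question is $\prod_{B\in\pi}d_1(G[B])$. A singleton contributes the factor $0$. On graphs with at least two vertices, $m$ satisfies the recurrence and initial conditions of Theorem~\ref{thm:rt}(b). Hence $d_1=m$ on such graphs, by induction on the number of edges.
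\end{proof}

\begin{example}
Let $G$ be $K_4$ with the edge $\{3,4\}$ removed. It has $m(G)=4$ and two perfect matchings. Accordingly,
\[
\D^1(G)=\{(1243),(1324),(1423),(1432)\},\qquad \D^2(G)=\{(13)(24),(14)(23)\}.
\]
The list for this graph in the arXiv version of \cite{RT2} omits $(1432)$.
\end{example}

It costs nothing to treat colored words at the same time.

\begin{defn}
For $c\ge1$, the \emph{$c$-colored boolean complex} $\Delta^{(c)}(G)$ has one cell for each cell of $\Delta(G)$ together with an assignment of one of $c$ colors to each of its letters. Faces are obtained by deleting letters. Write $H^{(c)}(G)$ for its top reduced homology.
\end{defn}

Let $\mathfrak g$ be the Lie algebra over $\F_2$ generated by $V$, with relations $[u,v]=0$ for nonadjacent $u$ and $v$. Its enveloping algebra $U$ has a basis consisting of the commutation classes of words in $V$. For $B\subseteq V$, let $\mathfrak g[B]$ and $U[B]$ be the components that have degree one in each letter of $B$ and degree zero in the others. The space of top chains of $\Delta^{(c)}(G)$ is
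\[
U[V]\otimes\bigotimes_{v\in V}\F_2^{\,c}.
\]

\begin{defn}
Let $U_k\subseteq U$ be the span of the products of at most $k$ elements of $\mathfrak g$. Let $H^{(c)}_{\le k}(G)$ consist of the cycles that lie in $(U_k\cap U[V])\otimes\bigotimes_v\F_2^{\,c}$, and put
\[
d^{(c)}_k(G)=\dim H^{(c)}_{\le k}(G)/H^{(c)}_{\le k-1}(G).
\]
\end{defn}

This filtration makes no use of an ordering of $V$. Miller and Wilson \cite{MW} use the Poincar\'e--Birkhoff--Witt theorem in a similar way for complete graphs.

\begin{thm}\label{thm:pbw}
For all $c\ge1$, with the convention $0^0=1$,
\begin{equation}\label{eq:colored}
d_k^{(c)}(G)=\sum_{\pi}m(\pi)\,(c-1)^{s(\pi)}c^{\,n-s(\pi)},
\end{equation}
where $\pi$ runs over the bond partitions with $k$ blocks. In particular $d^{(1)}_k(G)=d_k(G)$. The classes $\phi(w)$, for $w\in\D(G)$ with at most $k$ cycles, form a basis of $H^{(1)}_{\le k}(G)$.
\end{thm}

\begin{proof}
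Choose an ordered multihomogeneous basis of $\mathfrak g$ that begins with the letters. By the Poincar\'e--Birkhoff--Witt theorem, the ordered monomials form a basis of $U$, and those with at most $k$ factors form a basis of $U_k$. Hence $\dim U[S]=\sum_\pi\prod_{B\in\pi}\dim\mathfrak g[B]$, summed over the partitions of $S$. Since $\dim U[S]$ counts the acyclic orientations of $G[S]$, induction on $|S|$ gives the known formula $\dim\mathfrak g[S]=m(G[S])$ (see \cite{AKV}).

A basis monomial of $U[V]$ has the form $v_1\cdots v_j\,y_1\cdots y_\ell$, with $v_i\in V$ and $y_i\in[\mathfrak g,\mathfrak g]$. Its factors determine a bond partition $\pi$ with singletons $v_1,\ldots,v_j$, and each $\pi$ arises from $m(\pi)$ monomials. The map $\partial_v$ is the restriction of the derivation of $U$ that sends $v$ to $1$ and the other letters to $0$. This derivation sends $\mathfrak g$ into the scalars and kills $[\mathfrak g,\mathfrak g]$. So it removes $v$ from the monomial if $v$ is one of the $v_i$, and kills the monomial otherwise.

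Let $\varepsilon\colon\F_2^{\,c}\to\F_2$ be the sum of coordinates. Choose a basis $e_0,\ldots,e_{c-1}$ of $\F_2^{\,c}$ with $\varepsilon(e_0)=1$ and $\varepsilon(e_i)=0$ for $i>0$. The part of the boundary map that deletes $v$ applies $\partial_v$ to the word and $\varepsilon$ to the color of $v$. It kills a basis tensor unless $v$ is a singleton carrying $e_0$, and it sends the other basis tensors to distinct basis tensors. Thus the cycles are spanned by the basis tensors in which no singleton carries $e_0$. This proves \eqref{eq:colored}.

Finally, $\phi(w)\in U_k$ when $w$ has at most $k$ cycles. These classes are independent by Theorem~\ref{thm:rt}(a), and there are $\dim H^{(1)}_{\le k}(G)$ of them by Proposition~\ref{prop:count}.
\end{proof}

\section{From flats to fans}

Throughout this section and the next, $M$ is a loopless matroid on $E$, with rank function $r$ and rank $R$. The matroids $N_1$ and $N_2$ are quotients of $M$, with rank functions $r_1,r_2$ and ranks $R_1,R_2$. They may have loops. We abbreviate $w_k=w_k(M;N_1,N_2)$. This number is zero unless
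\begin{equation}\label{eq:range}
\max\{R_1,R_2\}\le k\le R.
\end{equation}

Adjoin a new element $0$ to $E$ in three ways. Let $\bar M$ be $M$ with $0$ as a coloop, let $\bar N_1$ be $N_1$ with $0$ as a loop, and let $\bar N_2=N_2+0$. Both $\bar N_1$ and $\bar N_2$ are quotients of $\bar M$.

\begin{defn}
For $k$ in the range \eqref{eq:range}, put
\[
A_k=L_{k+1}(\bar M,\bar N_1)\qquad\text{and}\qquad B_k=L_k(\bar M,\bar N_2).
\]
\end{defn}

Writing $A=A_k$ and $B=B_k$, we have for $X\subseteq E$
\begin{equation}\label{eq:ranks}
\begin{aligned}
r_A(X)&=\min\{r(X),\ r_1(X)+k+1-R_1\},\\
r_A(X\cup0)&=\min\{r(X)+1,\ r_1(X)+k+1-R_1\},\\
r_B(X)&=\min\{r(X),\ r_2(X)+k-R_2\},\\
r_B(X\cup0)&=\min\{r_B(X)+1,\ k\}.
\end{aligned}
\end{equation}
Thus $A$ is loopless. The matroid $B$ is the free extension of $B|E$, so $B^*$ is loopless as well. The fans $\Sigma^0_A$ and $\Sigma^0_{B^*}$ in $\R^E$ have the complementary dimensions $k$ and $|E|-k$.

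\begin{prop}\label{prop:degree}
For $k$ in the range \eqref{eq:range}, we have $\Sigma^0_{A_k}*\Sigma^0_{B_k^*}=w_k$.
\end{prop}

\begin{proof}
We apply (B1) with $v=(1,\ldots,1)$. Suppose that $x\in\Sigma^0_A$ and $y\in\Sigma^0_{B^*}$ satisfy $x+y=v$ and contribute a nonzero term. We first show that $x$ is the indicator vector of a flat counted by $w_k$.

Suppose that some coordinate of $x$ has a value $a\notin\{0,1\}$. Then $\{e:x_e=a\}$ is a level set of both $(0,x)$ and $(0,y)$, and it does not contain the element $0$. By (B2), the two stars are invariant under translation along a common line. Their sum then has dimension less than $|E|$, so the term is zero. Hence $x=\one_F$ and $y=\one_{F'}$, for some $F\subseteq E$ and $F'=E\setminus F$. Here $F$ is a flat of $A$ and $F'$ is a flat of $B^*$. By (B2), the stars in $\R^F\times\R^{F'}$ are
\begin{equation}\label{eq:stars}
\Sigma_{A|F}\times\Sigma^0_{A/F}\qquad\text{and}\qquad\Sigma^0_{B^*/F'}\times\Sigma_{B^*|F'}.
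\end{equation}

The element $0$ is not in the closure of $F'$ in $B^*$, so it is in the closure of $F$ in $B$. By \eqref{eq:ranks} this means that $r_B(F)=k$, and so $r_2(F)=R_2$. It also follows that $F'$ is independent in $B^*$. Therefore $\Sigma_{B^*|F'}=\R^{F'}$, and $\Sigma^0_{B^*/F'}$ has dimension $|F|-k$.

The two factors of \eqref{eq:stars} in $\R^F$ must have a sum of dimension $|F|$, so $r_A(F)\ge k$. As $F$ is a flat of $A$ that avoids $0$, we get $r_A(F)=k$ and $r_A(F\cup0)=k+1$. By \eqref{eq:ranks}, the second equality gives $r_1(F)=R_1$. Hence
\begin{equation}\label{eq:above}
r_A(X)=\min\{r(X),k+1\}\qquad\text{for }F\subseteq X\subseteq E.
\end{equation}
So $F$ is a flat of $M$ of rank $k$, and it spans both quotients.

Conversely, let $F$ be such a flat. We show that $(\one_F,\one_{F'})$ contributes $m(F)$. Equation \eqref{eq:above} holds and $r_A(F\cup0)=k+1$, so $F$ is a flat of $A$ of rank $k$. For $X\subseteq F$, inequality \eqref{eq:quotient} gives $r(X)\le r_i(X)+k-R_i$ for $i=1,2$. Thus $A|F=B|F=M|F$, and
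\[
B^*/F'=\big(B|(F\cup0)\big)^*=K,\qquad\text{where }K=\big((M|F)+0\big)^*.
\]
This matroid is loopless, so $F'$ is a flat of $B^*$. In \eqref{eq:stars}, the factors in $\R^{F'}$ are a point and the whole space. The contribution is therefore $\Sigma_{M|F}*\Sigma^0_K$.

If $k=0$, then $F$ is empty and the contribution is $1$. If $k\ge1$, then $0$ is not a coloop of $K$, and $(K/0)^*=M|F$. By Theorem~\ref{thm:aep} and duality, the contribution is
\begin{align*}
\beta\big((M|F)+0\big)&=(-1)^k\sum_{X\subseteq F}(-1)^{|X|}\big(r(X)-\min\{r(X)+1,k\}\big)\\
&=(-1)^{k+1}\sum_{\substack{X\subseteq F\\ r(X)<k}}(-1)^{|X|}
=(-1)^{k}\sum_{\substack{X\subseteq F\\ r(X)=k}}(-1)^{|X|}.
\end{align*}
This equals $m(F)$ by \eqref{eq:whitney}.
\end{proof}

\section{The log-concavity theorem}

Both fans in Proposition~\ref{prop:degree} change with $k$. To compare different values of $k$, we obtain all the Higgs lifts of a quotient from a single fan.

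\begin{lem}\label{lem:higgs}
Let $K$ be a loopless matroid on a set $S$ containing $0$, and let $N$ be a quotient of smaller rank. There are a loopless matroid $\tilde K$ on a set containing $S$, and a convex piecewise linear function $\alpha$ with integer slopes, such that
\[
\Sigma^0_{L_j(K,N)}=p_*\big(\alpha^{\rk K-j}\cdot\Sigma^0_{\tilde K}\big)\qquad\text{for }\rk N<j\le\rk K.
\]
Here $p$ is the coordinate projection to $\R^{S\setminus0}$.
\end{lem}

\begin{proof}
Let $Y$ be a set of $\rk K-\rk N$ new elements. Adjoin them to $K$ as coloops and to $N$ as loops, and let $K_j$ be the Higgs lift of rank $j$ of the resulting pair. For $X\subseteq S$ and $I\subseteq Y$,
\[
r_{K_j}(X\cup I)=\min\{r_K(X)+|I|,\ r_N(X)+j-\rk N\}.
\]
For $j$ in the stated range, $K_j$ is loopless, $S$ spans it, and $K_j|S=L_j(K,N)$. Also $r_{K_j}(X\cup Y)=r_N(X)+j-\rk N$. So if $j\ge\rk N+2$, then $Y$ has rank at least two in $K_j$, and the principal truncation of $K_j$ along $Y$ is $K_{j-1}$. Take $\tilde K=K_{\rk K}$ and $\alpha=\max_{i\in Y}(-x_i)$, and apply (B3) and (B4).
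\end{proof}

\begin{thm}\label{thm:main}
Let $M$ be a loopless matroid, and let $N_1$ and $N_2$ be quotients of $M$. Then the sequence $w_k=w_k(M;N_1,N_2)$ has no internal zeros, and
\[
w_k^2\ge w_{k-1}w_{k+1}\qquad\text{for all }k.
\]
\end{thm}

\begin{proof}
The flats that span both quotients form an upper set, so there are no internal zeros.

Apply Lemma~\ref{lem:higgs} to $(\bar M,\bar N_1)$. This gives a Bergman fan $X$ and a convex function $\alpha$ such that $\alpha^{R-k}\cdot X$ pushes forward to $\Sigma^0_{A_k}$, for every $k$ in the range \eqref{eq:range}.

By \eqref{eq:higgsdual}, $B_k^*=L_{|E|+1-k}(\bar N_2^*,\bar M^*)$. The matroid $\bar N_2^*$ is loopless of rank $|E|+1-R_2$, and $\bar M^*$ has rank $|E|-R$. So the lemma also gives a Bergman fan $Y$ and a convex function $\gamma$ such that $\gamma^{k-R_2}\cdot Y$ pushes forward to $\Sigma^0_{B_k^*}$, for every $k$ in the same range.

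Proposition~\ref{prop:degree}, the second formula in (B1), and the projection formula now give
\[
w_k=\deg\Big(\alpha^{R-k}\,\gamma^{k-R_2}\prod_{e\in E}\max\{0,x_e+y_e\}\cdot(X\times Y)\Big).
\]
The fan and the functions do not depend on $k$, and all the functions are convex. If $k-1$ and $k+1$ both lie in the range \eqref{eq:range}, then Theorem~\ref{thm:adh} with $\ell_1=\alpha$ and $\ell_2=\gamma$ is the required inequality. Otherwise $w_{k-1}w_{k+1}=0$.
\end{proof}

\begin{cor}\label{cor:bipartite}
If $G$ is bipartite, then the sequence $d_k(G)$ is log-concave with no internal zeros. More generally, this holds whenever the vertices of $G$ that are not adjacent to a leaf induce a bipartite subgraph.
\end{cor}

\begin{proof}
If $G$ has an isolated vertex, then every $d_k(G)$ is zero, so assume that it has none. Let $W$ consist of the leaves and the vertices not adjacent to a leaf. No leaf lies on a cycle, so $G[W]$ is bipartite. Write $W=W_1\sqcup W_2$ with each $W_i$ independent. A bond partition with no singleton in $W$ has no singleton at all, because each leaf then shares a block with its neighbor.

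For a set $X$ of edges, let $r_i(X)$ be the number of vertices of $W_i$ that it covers. An edge meets $W_i$ at most once, so $r_i$ is the rank function of a partition matroid $N_i$. Its flats are the edge sets of the graphs $G-W'$ with $W'\subseteq W_i$. These are flats of the matroid $M$ of $G$, so $N_i$ is a quotient of $M$. A bond partition spans $N_i$ exactly when it has no singleton in $W_i$. By Proposition~\ref{prop:count}, $d_k(G)=w_{n-k}(M;N_1,N_2)$.
\end{proof}

\section{Weighted flats and colored complexes}

In \eqref{eq:colored} with $c\ge2$, singletons are penalized but not forbidden. We now give a local condition on a weighting of the flats that guarantees log-concavity. Let $M$ be a loopless matroid on $E$ with rank function $r$.

\begin{defn}
A positive function $f$ on the flats of $M$ is \emph{hyperbolic} if, for each flat $F$, the quadratic form
\[
q_F(a,z)=f(F)\,a^2+2a\sum_{F'}f(F')\,z_{F'}+\sum_{F'\ne F''}f(F'\vee F'')\,z_{F'}z_{F''}
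\]
has at most one positive eigenvalue. Here $F'$ and $F''$ run over the flats that cover $F$, and the last sum is over ordered pairs.
\end{defn}

This is modeled on the local condition for Lorentzian polynomials \cite{ALOV,BH}. The constant function $1$ is hyperbolic, since then $q_F=(a+\sum z_{F'})^2-\sum z_{F'}^2$.

\begin{thm}\label{thm:weights}
If $f$ is hyperbolic, then the sequence $u_k=\sum_{r(F)=k}m(F)f(F)$ is log-concave.
\end{thm}

The proof applies deletion and contraction to a quadratic form with auxiliary variables. Guo and Mousa \cite{GM} use an induction of this kind to prove a Poincar\'e inequality for hyperplanes and colines. See also \cite{DLM} for an inequality on flats derived from the Chow ring.

\begin{proof}
Consider the real vector space with a basis vector $[F]$ for each flat $F$. For $e\in E$, define an operator by
\[
J_e[F]=\begin{cases}[F\vee e],&e\notin F,\\ -[F],&e\in F.\end{cases}
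\]
In the basis $(-1)^{r(F)}[F]$, the operator $-J_e$ is the join with $e$. So these operators commute, and $J_e^2=-J_e$. For a flat $P$ and a set $S\subseteq E$, put
\[
X(P,S)=\prod_{e\in S}(1+J_e)\,[P].
\]
This is zero if $S$ meets $P$. Otherwise, apply \eqref{eq:whitney} to the loopless minor $(M/P)|S$. It shows that $X(P,S)$ is a positive combination of the flats $P\vee S'$ with $S'\subseteq S$. In particular, $X(\emptyset,E)=\sum_Fm(F)[F]$.

Let $f_j$ be the linear functional that sends $[F]$ to $f(F)$ if $r(F)=j$, and to zero otherwise. Fix $k$. For a vector $X$, a real number $a$, and an operator $T=b+\sum_{e\in E}t_eJ_e$, put
\begin{align*}
\ell_X(a,T)&=a\,f_k(X)+f_{k+1}(TX),\\
Q_X(a,T)&=a^2f_{k-1}(X)+2a\,f_k(TX)+f_{k+1}(T^2X).
\end{align*}
Both expressions are linear in $X$.

\smallskip
\noindent\emph{Claim.} Let $X=X(P,S)$, where $S\cap P=\emptyset$ and $r(P)-1\le k\le r(P\vee S)$. If $\ell_X(a,T)=0$, then $Q_X(a,T)\le0$.
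\smallskip

Write $t(Y)=\sum_{e\in Y}t_e$ and $b_F=b-t(F)$. Then
\[
T[F]=b_F[F]+\sum_{F'\text{ covers }F}t(F'\setminus F)\,[F'].
\]
We prove the claim by induction on $|S|$, considering three cases. The first two do not use the induction hypothesis, and they cover the case $S=\emptyset$.

Suppose that $k=r(P)-1$. Then $\ell_X=b_Pf(P)$ and $Q_X=b_P^2f(P)$, so the claim holds.

Suppose that $k=r(Z)$, where $Z=P\vee S$. Then $\ell_X$ is a positive multiple of
\[
\Lambda=a\,f(Z)+\sum_{e\notin Z}t_e\,f(Z\vee e),
\]
so $\Lambda=0$. The only flats in $X$ that contribute to $Q_X$ are $Z$ and flats covered by $Z$. We check that each contribution is nonpositive. First,
\[
Q_{[Z]}=2b_Z\Lambda-\sum_{Z'\text{ covers }Z}t(Z'\setminus Z)^2f(Z')\le0.
\]
Next, if $Z$ covers $F$, then $Q_{[F]}=q_F(\xi)$, where $\xi=(a,z)$ and $z_{F'}=t(F'\setminus F)$. Let $\eta$ be the unit vector in the coordinate $z_Z$. It satisfies $q_F(\eta)=0$, and its pairing with $\xi$ under $q_F$ is $\Lambda=0$. If $q_F(\xi)$ were positive, then $q_F$ would be negative semidefinite on $\xi^\perp$. The isotropic vector $\eta\in\xi^\perp$ would then be orthogonal to $\xi^\perp$ as well as to $\xi$, and so to every vector. But its pairing with $(1,0)$ is $f(Z)>0$. Hence $q_F(\xi)\le0$.

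Finally, suppose that $r(P)\le k<r(P\vee S)$. Choose $e\in S$, and write $X=D+C$ with
\[
D=X(P,S\setminus e)\qquad\text{and}\qquad C=J_eD=X(P\vee e,S\setminus e).
\]
The induction hypothesis applies to $D$, so we are done if $C=0$. If $C\ne0$, it also applies to $C$, and $f_{k+1}(C)>0$. Now $J_eX=0$ and $J_eC=-C$. So replacing $T$ by $T+\tau J_e$ leaves $\ell_X$ and $Q_X$ unchanged, and subtracts $\tau f_{k+1}(C)$ from $\ell_C$. Choose $\tau$ to make $\ell_C=0$. Then $\ell_D=\ell_X-\ell_C=0$ as well, and $Q_X=Q_D+Q_C\le0$. This proves the claim.

For $0<k<\rk M$, apply the claim to $X(\emptyset,E)$ with $a=u_{k+1}$ and $T=-u_k$. It gives $u_{k+1}(u_{k-1}u_{k+1}-u_k^2)\le0$, and $u_{k+1}>0$.
\end{proof}

\begin{lem}\label{lem:singletons}
Give each vertex of a graph $G$ a weight $\sigma_v\in(0,1]$, such that $\sigma_u+\sigma_v\ge1$ for each edge $\{u,v\}$. Then $f(\pi)=\prod_{\{v\}\in\pi}\sigma_v$ is a hyperbolic function on bond partitions.
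\end{lem}

\begin{proof}
Fix $\pi$. For a block $B$, put $\sigma_B=\sigma_v$ if $B=\{v\}$, and $\sigma_B=1$ otherwise. The covers of $\pi$ correspond to the pairs $p=\{B,B'\}$ of adjacent blocks. Merging a pair divides $f$ by $\sigma_B\sigma_{B'}$. Merging two pairs divides $f$ by $\sigma_B$ once for each block involved. With $y_p=z_p/(\sigma_B\sigma_{B'})$, we therefore have
\begin{align*}
\frac{q_\pi(a,z)}{f(\pi)}
&=\Big(a+\sum_py_p\Big)^2-\sum_py_p^2-\sum_B(1-\sigma_B)\bigg[\Big(\sum_{p\ni B}y_p\Big)^2-\sum_{p\ni B}y_p^2\bigg]\\
&=\Big(a+\sum_py_p\Big)^2-\sum_{p=\{B,B'\}}(\sigma_B+\sigma_{B'}-1)\,y_p^2-\sum_B(1-\sigma_B)\Big(\sum_{p\ni B}y_p\Big)^2 .
\end{align*}
This is one square minus a positive semidefinite form.
\end{proof}

\begin{cor}\label{cor:colored}
For every finite simple graph $G$ and every $c\ge2$, the sequence $d^{(c)}_k(G)$ is log-concave with no internal zeros.
\end{cor}

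\begin{proof}
Take $\sigma_v=1-1/c$ in Lemma~\ref{lem:singletons}. By \eqref{eq:colored}, $d_k^{(c)}(G)=c^nu_{n-k}$, and Theorem~\ref{thm:weights} applies.
\end{proof}

\section{Examples}

We close by specializing the results to the families of graphs studied in \cite{RT2}, and to two families that connect them with classical sequences.

\subsection{Ferrers graphs for staircase shapes}
The Ferrers graph $F_r$ has vertices $1,\ldots,2r$, with each odd vertex adjacent to all larger even vertices. By \cite{RT2}, $\D(F_r)$ is the set of permutations with alternating excedances, meaning that $w(i)>i$ for odd $i$ and $w(i)<i$ for even $i$. These are counted by the median Genocchi numbers. Since $F_r$ is bipartite, Corollary~\ref{cor:bipartite} gives the following.

\begin{cor}
The number of permutations of $\{1,\ldots,2r\}$ with alternating excedances and exactly $k$ cycles is log-concave in $k$.
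\end{cor}

For $r=3$ the sequence is $3,4,1$.

\subsection{Coxeter graphs}
Each irreducible finite or affine Coxeter graph is a tree or a cycle, and trees are covered by Corollary~\ref{cor:bipartite}. For the cycle $C_n$ and $k\ge2$, the edges between the blocks of a partition in \eqref{eq:intro} form a matching of size $k$. Thus $d_k(C_n)$ is the number of such matchings, which is log-concave in $k$ by \cite{HL}. The first term $d_1(C_n)=n-1$ is smaller than the number of matchings of size one, and lowering the first term preserves log-concavity.

\begin{cor}
The sequence $d_k(G)$ is log-concave for every irreducible finite or affine Coxeter graph $G$.
\end{cor}

\subsection{Chromatic polynomials}
Let $G$ be obtained from an arbitrary graph $\Gamma$ by attaching a leaf to each vertex. The bond partitions of $G$ without singletons correspond to all bond partitions of $\Gamma$, with the same values of $m$. Hence
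\[
\sum_kd_k(G)\,t^k=(-1)^{|\Gamma|}\chi_\Gamma(-t),
\]
and Corollary~\ref{cor:bipartite} contains the theorem of \cite{Huh}. For $\Gamma=C_4$, the graph $G$ is bipartite and the polynomial is $t(t+1)(t^2+3t+3)$. So log-concavity cannot be strengthened to real-rootedness, even for bipartite graphs.

\subsection{Free matroids}
Every matroid on $E$ is a quotient of the free matroid $M$, for which $m(F)=1$ for all $F$. Given matroids $K_1$ and $K_2$ on $E$, taking complements shows that $w_{|E|-k}(M;K_1^*,K_2^*)$ is the number of their common independent sets of size $k$. Matchings in a bipartite graph are the case of two partition matroids. Matchings in a general graph are not of this form. In the same way, the condition $s(\pi)=0$ cannot in general be expressed by two quotients, and this is why our argument does not reach $d_k(G)$ for every graph.

\end{document}
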